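# On the nowhere differentiable response of a class of singular circle maps

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study families of expanding circle maps whose $k$-th derivative jumps at one point. Averages over the invariant density are $k-1$ times differentiable in the parameter. We show that at every transversal parameter they have no Taylor expansion of order $k$, even from one side, unless the variance of the observable vanishes. For continuous observables, zero variance does give such an expansion. The non-linearity need not be small. For the two-parameter family of Gilbert and Dorfman, every non-constant Fourier mode of the density, the Lyapunov exponent and the drift are therefore nowhere differentiable in the hyperbolic regime, once the non-linearity is non-zero.

## 1. Introduction

The natural invariant measure of a smooth, uniformly hyperbolic system is a differentiable function of the parameters [1]. Many physical systems are hyperbolic but singular, and this property may then be lost. Gilbert and Dorfman [2] examined the question for the circle maps $x\mapsto 2f_a(x)+\zeta$, where $f_a$ creates a corner at the origin. They computed the invariant density to first order in the non-linearity $a$ and found that its Fourier modes are series of Weierstrass type in the angle $\zeta$. One term of an expansion does not, however, settle what happens at any fixed $a\neq0$.

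Rigorous results mostly concern piecewise expanding interval maps. Averages and drifts have modulus of continuity $|h|\log(1/|h|)$ [3, 4], and examples show that this cannot be improved [5]. For unimodal maps, Baladi and Smania [6] proved differentiability in directions tangent to the topological class, and its failure in other directions for suitable observables. In transversal unimodal families, de Lima and Smania [7] related the increments of an average to Birkhoff sums along the singular orbit and deduced a central limit theorem. Contreras and Pérez [8] have obtained the corresponding law of the iterated logarithm. These two results are the sharpest known to us. They concern almost every parameter, since they need the singular orbit to recur slowly.

Here we decide the question at *every* transversal parameter, for circle maps with one singular point of *any* order. Two steps make this possible. The first is a formula for the Taylor remainder of order $k$, with a bounded error. The second is a counting argument which shows that the formula applies arbitrarily close to each parameter, however strongly its singular orbit recurs.

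## 2. Singular circle maps

Fix integers $d\ge2$ and $k\ge1$, and a compact interval $U$. We consider continuous maps $F_t:\mathbb R\to\mathbb R$, $t\in U$, with $F_t(x+1)=F_t(x)+d$ and the following properties:

- (i) $F_t(x)$ is $C^\infty$ on $U\times[0,1]$, and $F_t'>0$;
- (ii) $F_t$ is $C^{k-1}$ on $\mathbb R$, and $\kappa(t)=F_t^{(k)}(0+)-F_t^{(k)}(0-)$ never vanishes;
- (iii) $(F_t^n)'\ge C^{-1}\gamma^n$ for all $n$, where $\gamma>1$.

Derivatives at integers are taken from the right. Constants are uniform in $t$, and we often omit $t$ from the notation.

Let $T_t$ be the induced map of $\mathbb T=\mathbb R/q\mathbb Z$, where $q$ divides $d$. The reader may take $q=1$, since $q=2$ is needed only for the drift. The map has a unique invariant probability density $\rho_t$ (Appendix A).

With $V_t=\partial_tF_t$, the singular orbit is described by
$$c_n=F_t^n(0),\qquad \Lambda_n=(F_t^{n-1})'(c_1),\qquad J_n=\sum_{j=1}^n\frac{V_t(c_{j-1})}{\Lambda_j},\qquad J=\lim_{n\to\infty} J_n. \tag{1}$$
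The numbers $\dot c_n=\Lambda_nJ_n$ satisfy
$$\dot c_1=V(0),\qquad \dot c_{n+1}=F'(c_n)\dot c_n+V(c_n), \tag{2}$$
and $\dot c_n$ is almost everywhere the derivative of the Lipschitz function $c_n(t)$. As in [6], the family is called *transversal* at $t$ if $J(t)\ne0$. A family $F+t$ is transversal everywhere.

Let $Z\subset\mathbb T$ be a finite set containing the integers. An *observable* is a function $\psi_t$ which is Lipschitz on each component of $\mathbb T\setminus Z$ and depends smoothly on $t$ in the corresponding norm. We put
$$R(t)=\int\psi_t\rho_t,\qquad \bar\psi_t=\psi_t-R(t),\qquad \sigma^2(t)=\lim_{n\to\infty}\frac1n\int\Big(\sum_{j<n}\bar\psi_t\circ T_t^j\Big)^2\rho_t .$$
A *Taylor expansion of order $k$* at $t_0$ is a relation $R(t_0+h)=Q(h)+o(|h|^k)$ with $Q$ a polynomial. For $k=1$ this is differentiability.

**Theorem.** *Assume (i)–(iii), and let $t_0$ be any interior point of $U$.*

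*(a) The maps $t\mapsto\rho_t\in L^1$ and $R$ are $C^{k-1}$, and their derivatives of order $k-1$ have modulus of continuity $|h|\log(1/|h|)$.*

*(b) If $J(t_0)\ne0$ and $\sigma^2(t_0)>0$, then $R$ has no Taylor expansion of order $k$ at $t_0$, either from the right or from the left.*

*(c) If $\sigma^2(t_0)=0$ and $\psi_{t_0}$ is continuous, then $R$ has a two-sided Taylor expansion of order $k$ at $t_0$.*

Our main example is the family of [2],
$$F_{a,\zeta}(x)=2f_a(x)+\zeta,\qquad f_a(x)=\frac2\pi\arctan\Big(e^{-a}\tan\frac{\pi x}2\Big),\qquad 0\le x\le1. \tag{3}$$
Here $f_a'=\cosh a-\sinh a\cos\pi f_a$ and $\partial_af_a=-\pi^{-1}\sin\pi f_a$. Thus $k=1$, $\kappa=-4\sinh a$, and (i)–(iii) hold locally for $0<|a|<\log2$. Examples of every order $k$ are given by $2x+t+\epsilon B_{k+1}(x-\lfloor x\rfloor)$, where $B_{k+1}$ is the Bernoulli polynomial and $\epsilon\neq0$ is small.

## 3. Invariant density

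Let $D=d/dx$ in the sense of distributions, and let $\|f\|_{BV}=\|f\|_1+\operatorname{var}f$. Let $\mathcal B^r$ be the space of functions with $D^rf\in BV$, normed by $\sum_{i\le r}\|D^if\|_{BV}$.

We denote the Frobenius–Perron operator by $\mathcal L_t$. For a finite measure $\nu$ we set $\mathcal A_r\nu=T_*(\nu/(F')^r)$. Appendix A gives $\theta<1$ such that
$$C^{-1}\le\rho_t,\qquad \|\rho_t\|_{\mathcal B^{k-1}}\le C,\qquad \Big\|\mathcal L_t^nf-\rho_t\!\int\! f\Big\|_{\mathcal B^r}\le C\theta^n\|f\|_{\mathcal B^r}\quad(0\le r<k), \tag{4}$$
$$\|\mathcal A_r^n\|\le C\theta^n\quad\text{on finite measures and on }BV\quad(1\le r\le k). \tag{5}$$

Differentiating $\int (g\circ T_t) f$ with respect to $t$, for smooth $g$, gives
$$\mathcal L^{(m)}f:=\partial_t^m\mathcal L_tf=\sum_{i=1}^m(-D)^i\mathcal L(p_{m,i}f),\qquad p_{m,m}=V^m. \tag{6}$$
The $p_{m,i}$ are polynomials in the $t$-derivatives of $F_t$. They are therefore periodic, $C^{k-1}$ on $\mathbb R$ and smooth on $[0,1]$. In particular, $\mathcal L^{(m)}$ maps $\mathcal B^r$ boundedly to $\mathcal B^{r-m}$ for $m\le r<k$.

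For two measures, write $\mu\simeq\nu$ if $\mu-\nu$ has a density of uniformly bounded $BV$ norm. The basic rule, also proved in Appendix A, is
$$D^{r-m}\mathcal L^{(m)}f\simeq\mathcal A_r\big((-V)^mD^rf\big)+\mathbf 1_{\{r=k\}}\,(-V(0))^m\,\omega(f)\,\delta_{c_1}. \tag{7}$$
It holds for $1\le r\le k$, $0\le m\le r$ and $f$ in a bounded subset of $\mathcal B^{r-1}$, with
$$\omega(f)=-\frac{\kappa}{F'(0+)F'(0-)^k}\sum_{i=0}^{q-1}f(i-).$$
We abbreviate $\omega=\omega(\rho_t)$. By (ii) and (4), $|\omega|\ge C^{-1}$.

Following the usual scheme for higher-order response [10], set $\rho^{(0)}=\rho_t$. For $1\le j<k$, let $\rho^{(j)}$ be the solution with zero integral of
$$\rho^{(j)}=\sum_{i=0}^j\binom ji\mathcal L^{(i)}\rho^{(j-i)}. \tag{8}$$
By (4) it exists and is bounded in $\mathcal B^{k-1-j}$.

Its singularities lie on the orbit $(c_n)$, as in the decomposition of [5]:
$$D^{k-j}\rho^{(j)}\simeq\nu_j:=\omega\sum_{n\ge1}(-\dot c_n)^j\Lambda_n^{-k}\,\delta_{c_n}. \tag{9}$$
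To see this, apply $D^{k-j}$ to Eq. (8) and use Eq. (7):
$$D^{k-j}\rho^{(j)}\simeq\sum_{i=0}^j\binom ji\mathcal A_{k-j+i}\big((-V)^iD^{k-j+i}\rho^{(j-i)}\big)+(-V(0))^j\omega\,\delta_{c_1}.$$
The measures $\nu_j$ satisfy this relation exactly, by Eq. (2) and the binomial formula. Induction on $j$ gives $(1-\mathcal A_{k-j})(D^{k-j}\rho^{(j)}-\nu_j)\simeq0$. By Eq. (5), the operator $1-\mathcal A_{k-j}$ is injective on measures and boundedly invertible on $BV$, and Eq. (9) follows.

Now let $t,t+h\in U$ with $|h|\le\frac12$, and put
$$P_h=\sum_{l<k}\frac{h^l}{l!}\rho^{(l)},\qquad E_h=\mathcal L_{t+h}P_h-P_h .$$
Since $\int P_h=1$, Eq. (4) yields
$$\rho_{t+h}-P_h=\sum_{m\ge0}\mathcal L_{t+h}^mE_h. \tag{10}$$
Expand $\mathcal L_{t+h}\rho^{(l)}$ to order $k-l-1$ in $h$. By Eq. (8), the polynomial parts add up to $P_h$, which leaves
$$E_h=\sum_{l<k}\frac{h^l}{l!}\int_0^h\frac{(h-s)^{k-l-1}}{(k-l-1)!}\,\mathcal L^{(k-l)}_{t+s}\rho^{(l)}\,ds .$$

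We apply Eq. (7) at the parameter $t+s$, together with Eq. (9). This gives
$$\mathcal L_{t+s}^{(k-l)}\rho^{(l)}\simeq\sum_{n\ge1}w_{n,l}(s)\,\delta_{y_n(s)},\qquad y_n(s)=F_{t+s}(c_{n-1}),$$
where the orbit is that of the parameter $t$. For $n\ge2$,
$$w_{n,l}(s)=\omega\,\frac{(-\dot c_{n-1})^l}{\Lambda_{n-1}^{k}}\left(-\frac{V_{t+s}(c_{n-1})}{F'_{t+s}(c_{n-1})}\right)^{k-l}.$$
For $n=1$, we have $w_{1,0}(s)=(-V_{t+s}(0))^k\omega_{t+s}(\rho_t)$, and $w_{1,l}=0$ when $l\ge1$. Each $w_{n,l}$ is the product of $y_n'(s)=V_{t+s}(c_{n-1})$ and a function of $C^1$ norm $O(\gamma^{-n})$. Consequently,
$$E_h=e_0+\sum_{n\ge1}e_n,\qquad \|e_0\|_{BV}\le C|h|^k,\qquad e_n=\int_0^h\pi_n(s)\,y_n'(s)\,\delta_{y_n(s)}\,ds,$$
where $\pi_n$ has supremum and variation at most $C\gamma^{-n}|h|^{k-1}$.

For smooth $g$ we have $\int g'\,de_n=\int_0^h\pi_n\,(g\circ y_n)'\,ds$. An integration by parts shows that $e_n$ is a function of bounded variation. It is supported within distance $C|h|$ of $c_n$, and
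$$\|e_n\|_1\le C\gamma^{-n}|h|^k,\qquad \|e_n\|_{BV}\le C\gamma^{-n}|h|^{k-1}. \tag{11}$$
By Eq. (2), $\sum_{l<k}\binom kl w_{n,l}(0)=(-1)^k\omega\,(J_n^k-J_{n-1}^k)$, where $J_0=0$. The masses of the $e_n$ therefore telescope:
$$\sum_{n\ge1}\int e_n=\frac{h^k}{k!}\big(W(t)+O(h)\big),\qquad W=(-1)^k\omega J^k. \tag{12}$$

Part (a) of the Theorem now follows. Since $\int E_h=0$, Eqs. (4), (10) and (11) give
$$\|\rho_{t+h}-P_h\|_1\le C\sum_{m\ge0}\min\big(|h|^k,\theta^m|h|^{k-1}\big)\le C|h|^k\log(1/|h|). \tag{13}$$
The approximating polynomials based at $t$ and at $t+h$ thus differ by $O(|h|^k\log(1/|h|))$ between these two points. Their $j$-th derivatives then differ by $O(|h|^{k-j}\log(1/|h|))$. Hence $\rho^{(j)}=\partial_t^j\rho_t$ in $L^1$, and $\rho^{(k-1)}$ has the stated modulus. The assertion for $R$ follows.

## 4. Non-differentiability of averages

We first compute the remainder in Eq. (13) when it is integrated against an observable. Put
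$$S_N(t)=\sum_{j=1}^{N-1}\bar\psi_t(c_j(t)).$$

**Proposition.** *For every $j_0\geq1$ there is $K\ge1$ with the following property. Suppose that $t,t+h\in U$, $|h|\le\frac12$, $N\ge j_0$, $0<\varepsilon<1$, and*
$$|h|\Lambda_N\ge\varepsilon,\qquad \operatorname{dist}(c_j,Z)\ge K|h|\Lambda_j\quad(j_0\le j\le N). \tag{14}$$
*Then, uniformly in $t$, $h$ and $N$,*
$$R(t+h)=\sum_{j<k}R^{(j)}(t)\frac{h^j}{j!}+\frac{h^k}{k!}\Big[W(t)S_N(t)+O(1+|\log\varepsilon|)\Big]. \tag{15}$$

*Proof.* The function $\int\psi_{t+h}P_h$ is smooth in $h$ and supplies the Taylor polynomial, up to $O(|h|^k)$. By Eq. (13), it remains to evaluate $\int\psi_t(\rho_{t+h}-P_h)$.

Let $\tilde\psi=\psi_t-\int\psi_t\rho_{t+h}$ and $\Psi(f)=\sum_{m\ge0}\int\tilde\psi\,\mathcal L_{t+h}^mf$. By Eq. (10), the quantity we want is $\sum_{n\ge0}\Psi(e_n)$. The $m$-th term of $\Psi(f)$ is at most $C\min(\|f\|_1,\theta^m\|f\|_{BV})$. So, for $B\ge1$,
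$$\|f\|_1\le\alpha,\quad\|f\|_{BV}\le\alpha B\quad\Longrightarrow\quad|\Psi(f)|\le C\alpha(1+\log B). \tag{16}$$
In particular $\Psi(e_0)=O(|h|^k)$. We claim that, for $n\ge1$,
$$\Psi(e_n)=\Big(\int e_n\Big)\sum_{j=1}^{N-1}\tilde\psi(c_j)+O\big(\gamma^{-n}|h|^k(n+|\log\varepsilon|)\big). \tag{17}$$
For $n\ge N$ this follows from Eqs. (11) and (16), because $\log(1/|h|)\le CN+|\log\varepsilon|$.

For $n<N$, let $I$ be the interval of radius $C|h|$ about $c_n$ which supports $e_n$. Put $\Delta_j=\sup_{x\in I}|F_{t+h}^{j-n}(x)-c_j|$. For $j\le j_0$ we have $\Delta_j\le C|h|$. For $j\ge j_0$, as long as $\Delta_j<K|h|\Lambda_j$, no point of $Z$ lies within $\Delta_j$ of $c_j$, and so
$$\Delta_{j+1}\le F_t'(c_j)(1+C\Delta_j)\Delta_j+C|h| .$$
Condition (14) with $j=N$ gives $K|h|\Lambda_N\le1$. By (iii), $\sum_{j\le N}K|h|\Lambda_j\le C$, with $C$ independent of $K$. Induction therefore yields $\Delta_j\le C_*|h|\Lambda_j$ for $n\le j\le N$, with $C_*$ independent of $K$, provided we choose $K>C_*$.

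Thus $\sum_j\Delta_j\le C$, and the images of $I$ avoid $Z$ for $j_0\le j\le N$. The first $N-n$ terms of $\Psi(e_n)$ then add up to
$$\Big(\int e_n\Big)\sum_{j=n}^{N-1}\tilde\psi(c_j)+O(\|e_n\|_1).$$
The remaining terms add up to $\Psi(\mathcal L_{t+h}^{N-n}e_n)$. On $I$, the function $1/(F_{t+h}^{N-n})'$ has supremum and variation at most $C\Lambda_n/\Lambda_N$. Hence
$$\|\mathcal L_{t+h}^{N-n}e_n\|_{BV}\le C\gamma^{-n}|h|^k\Lambda_n/\varepsilon .$$
Since $\log\Lambda_n\le Cn$, Eq. (16) proves Eq. (17).

We sum Eq. (17) over $n$ and use Eq. (12). Finally, $\tilde\psi-\bar\psi_t=O(|h|\log(1/|h|))$ and $|h|\le C\gamma^{-N}$, so $\tilde\psi$ may be replaced by $\bar\psi_t$. ∎

Condition (14) can fail at $t_0$ itself, for instance when the singular orbit is periodic. The following statement, proved in Appendix B, lets us use nearby parameters instead.

**Lemma.** *Suppose that $J(t_0)\neq0$. Then $|J|$ is bounded below near $t_0$. On either side of $t_0$, there are $j_0$, $\beta>0$, an arc $\Gamma\subset\mathbb T$ and intervals $I_N$, defined for infinitely many $N$, such that $c_N(I_N)\supset\Gamma$ and, for all $t\in I_N$,*
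$$|t-t_0|\le\frac1{\beta\Lambda_N(t)},\qquad \operatorname{dist}(c_j(t),Z)\ge\beta\,\frac{\Lambda_j(t)}{\Lambda_N(t)}\quad(j_0\le j\le N). \tag{18}$$

*Proof of part (b).* Suppose that $R$ has a Taylor expansion of order $k$ to the right of $t_0$. The left side is treated in the same way. Let $A/k!$ be the coefficient of $h^k$, and write $T=T_{t_0}$.

For $M\ge1$, let $G_M$ be the set of $x\in\Gamma$ such that
$$\operatorname{dist}(T^jx,Z)>\varepsilon\,\frac{(T^j)'(x)}{(T^M)'(x)}\qquad(0\le j\le M).$$
The right-hand side is at most $C\varepsilon\gamma^{j-M}$, and $\rho_{t_0}$ is bounded above and below. So $\Gamma\setminus G_M$ has measure at most $C\varepsilon$. Fix $\varepsilon$, independently of $M$, so small that $|G_M|\ge|\Gamma|/2$ and that $\varepsilon\le\beta(F_t^m)'$ for all $t$ and $m\ge0$.

Fix $M$ and $x\in G_M$, and choose $t\in I_N$ with $c_N(t)=x$ in $\mathbb T$. As $N\to\infty$ we have $t\to t_0$. Since the orbit segment of $x$ avoids $Z$,
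$$c_{N+j}(t)\to T^jx,\qquad \Lambda_{N+j}(t)/\Lambda_N(t)\to(T^j)'(x)\qquad(0\le j\le M).$$

Let $n$ be either $N$ or $N+M$, and put $h=\varepsilon/(kK\Lambda_n(t))$. For large $N$, condition (14) holds at $t$ up to time $n$ for each of the steps $h,2h,\dots,kh$, with $\varepsilon/(kK)$ in place of $\varepsilon$. Taking the $k$-th difference in Eq. (15), we obtain
$$h^{-k}\sum_{i=0}^k(-1)^{k-i}\binom kiR(t+ih)=W(t)S_n(t)+O(1). \tag{19}$$
The error term is bounded independently of $N$, $M$ and $x$.

For fixed $M$, Eq. (18) shows that $|t-t_0|/h$ stays bounded. The assumed expansion therefore makes the left-hand side of Eq. (19) tend to $A$, for both choices of $n$. We subtract the two relations and use $|W(t)|\ge C^{-1}$. In the limit,
$$\Big|\sum_{j<M}\bar\psi_{t_0}(T^jx)\Big|\le C\qquad\text{for all }M\text{ and all }x\in G_M .$$
When $\sigma^2(t_0)>0$, the central limit theorem for observables of bounded variation [11] says that these sums, divided by $\sqrt M$, converge in law under $\rho_{t_0}dx$ to a non-degenerate Gaussian. They cannot then remain bounded on sets of measure at least $|\Gamma|/2$. ∎

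*Proof of part (c).* By Appendix C, $\bar\psi_{t_0}=u\circ T_{t_0}-u$ with $u$ Lipschitz. The invariance of $\rho_{t_0+h}$ gives
$$R(t_0+h)-R(t_0)=\int\big(\psi_{t_0+h}-\psi_{t_0}+u\circ T_{t_0}-u\circ T_{t_0+h}\big)\rho_{t_0+h}.$$
The expression in parentheses is uniformly $O(h)$. By Eq. (13), we may replace $\rho_{t_0+h}$ by $P_h$ at a cost $o(|h|^k)$. The terms containing $\psi$ are then smooth in $h$.

The other terms are multiples of $h^l\int u\,(\mathcal L_{t_0}-\mathcal L_{t_0+h})\rho^{(l)}$. For smooth $u$, the derivatives in $h$ of this integral, up to order $k-l$, are bounded by $C\|u\|_\infty$, by Eqs. (6) and (7). Uniform approximation shows that the integral is $C^{k-l}$ for our $u$ as well. Each term thus has an expansion of order $k$. ∎

The logarithm in part (a) cannot be removed. Suppose that the orbit $(c_j)_{j\ge1}$ avoids $Z$ and ends on a cycle $O$. Then (14) holds for all small $h$, with a suitable $N$ such that $|h|\Lambda_N\asymp1$. The bracket in Eq. (15) becomes
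$$W\,\frac{\sum_O\bar\psi}{\sum_O\log F'}\,\log\frac1{|h|}+O(1). \tag{20}$$

## 5. Lyapunov exponents and transport properties

To apply part (b), we must show that $\sigma^2>0$. By Appendix C, it is enough to exclude a relation $\bar\psi=u\circ T-u$ with $u\in BV$. We take $q=1$ until we come to the drift.

**Fourier modes.** Let $F$ be analytic on $[0,1]$, and let $\psi$ be analytic and non-constant on the circle. If $\sigma^2=0$, then $u$ is analytic and non-constant on the circle, by Appendix C. Hence $u\circ T=u+\bar\psi$ is analytic at $0$.

Write $u(c_1+y)-u(c_1)=\pm\xi(y)^m$, with $\xi$ an increasing analytic local coordinate. Then $\xi(F(x)-c_1)^m$ is analytic with a zero of order $m$, so it equals $\tilde\xi(x)^m$ for another such coordinate $\tilde\xi$. Both $\xi(F(x)-c_1)$ and $\tilde\xi(x)$ have the sign of $x$, so they coincide. Then $F$ is analytic at $0$, contrary to (ii). Thus $\sigma^2>0$ at every parameter.

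**Lyapunov exponent.** Let $\psi=\log F'$, so that $R=\lambda_+$, and suppose that $\sigma^2=0$.

If $k\ge2$, then $\psi$ is continuous and $u$ is smooth on the circle. Hence $\log F'=\lambda_++u\circ T-u$ is $C^{k-1}$, contrary to (ii).

If $k=1$, then $\psi$ jumps at $0$ and nowhere else. The set $S$ of points where $u$ has its largest jump in absolute value is finite and non-empty, and $T^{-1}S\subset S\cup\{0\}$. Counting points gives $d|S|\le|S|+1$. So $d=2$, $S=\{p\}$ and $T^{-1}\{p\}=\{p,0\}$, with $p\ne0$. Evaluating the relation at the fixed point $p$ gives $F'(p)=e^{\lambda_+}$. Integrating $F'e^{-u\circ T}=e^{\lambda_+}e^{-u}$ over the circle gives $e^{\lambda_+}=2$.

The variance is therefore positive unless $k=1$, $d=2$ and $c_1$ is a non-zero fixed point of multiplier $2$. In the family (3), $T(p)=T(0)$ forces $f_a(p)=\frac12$, so that $F'(p)=2\cosh a\ne2$. There is no exception in that family.

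**Drift.** In the multi-baker extension of Eq. (3) defined in [2], a point moves one cell to the right if $F(x)\in[1,2)$ modulo $2$, and one cell to the left otherwise. Take $q=2$, with $\psi=-1$ on $[0,1)$ and $\psi=1$ on $[1,2)$. Then $R$ is the drift $v$.

Each of these two arcs is mapped onto the whole of $\mathbb T$. For every $n$, a set of positive measure therefore stays in a prescribed one of them for $n$ steps. If $\sigma^2$ vanished, the sums of $\bar\psi$ would be bounded, giving both $v=1$ and $v=-1$. Thus $\sigma^2>0$.

Along a line $(a+ta_1,\zeta+t\zeta_1)$, we have $J=a_1J_a+\zeta_1J_\zeta$ at $t=0$, where
$$J_\zeta=\sum_{n\ge1}\frac1{\Lambda_n}>0,\qquad J_a=-\frac2\pi\sum_{n\ge1}\frac{\sin\pi f_a(c_{n-1}\bmod 1)}{\Lambda_n}.$$
All terms of $J_a$ have the same sign, and the second is non-zero when $\zeta\notin\mathbb Z$. We arrive at the following conclusion.

**Corollary.** *In the family (3), let $0<|a|<\log2$ and let $\zeta$ be arbitrary. The Lyapunov exponent, the drift and the average of any non-constant analytic function on the circle have no finite one-sided derivative at $(a,\zeta)$ in any direction with $a_1J_a+\zeta_1J_\zeta\ne0$. In particular, they are nowhere differentiable in $\zeta$. For $\zeta\notin\mathbb Z$, they are also nowhere differentiable in $a$ on this range.*

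Since monotone functions are differentiable almost everywhere, none of these quantities is monotone on any interval of $\zeta$. For $\zeta\notin\mathbb Z$, no power series in $a$ represents them on any interval of this range.

The Corollary also holds for $|a|\ge\log 2$ wherever (iii) holds locally. This includes a neighborhood of each point with $|a|=\log2$ and $\zeta\notin\mathbb Z$. At such a point the slope equals $1$ only on one side of the origin, which is mapped to $\zeta$, so the second iterate is expanding.

Equation (20) also bears on the negative currents found in [2]. Let $0<a<\log2$ and $0<\zeta<1$. The map of $\mathbb R/2\mathbb Z$ has a fixed point $p\in(1,2)$. Since $\dot c_n\to\infty$ uniformly, the singular orbit lands on $p$ for a dense set of $\zeta$. Such an orbit avoids the integers, since otherwise it would return to them periodically. At each of these parameters,
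$$v(\zeta+h)-v(\zeta)=-\sinh a\;\rho(0-)\,J_\zeta\,\frac{1-v}{\log F'(p)}\;h\log\frac1{|h|}+O(h),$$
where $\rho$ is the density on $\mathbb R/\mathbb Z$. Thus $\partial_\zeta v=-\infty$ on a dense set. One point of this set is $\zeta=f_{-a}(\frac12)$. As $a\to0$ it tends to $\frac12$, where the reversal of the current was observed in [2].

## 6. Conclusions and Discussion

The singular dependence found at first order by Gilbert and Dorfman holds at every non-zero value of the non-linearity in the hyperbolic regime. It affects both parameters, and smoothing the corner to a finite order only moves it to a higher derivative.

A dichotomy governed by a variance was found by de Lima and Smania [9] for generalized Weierstrass functions over a fixed smooth expanding map. Our Theorem gives a criterion of this kind for the response itself, one parameter at a time. The Birkhoff sum in Eq. (15) goes back to [7] for $k=1$. What is added here is the formula for all orders, its bounded error, and the Lemma, which removes the exceptional parameters.

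The proof of the Lemma uses the monotonicity of the lifts. It does not cover the unimodal maps of [7, 8], nor several singular orbits, whose contributions might cancel. Part (b) also makes no claim about the single direction in which $J=0$.

## Appendix A. Frobenius–Perron operators

Put $b(t)=\log F_t'(0+)-\log F_t'(0-)$. It vanishes for $k\ge2$ and has constant sign for $k=1$. We have
$$\log F_t'(x)=\ell_t(x)+b(t)\lfloor x\rfloor, \tag{A1}$$
with $\ell_t$ uniformly Lipschitz on $\mathbb R$.

Let $I$ be one of $d^n$ arcs, covering $\mathbb T$, which $T^n$ maps once around the circle. By (iii), $\sum_{j<n}|F^jI|\le C$. On $I$, the function $\log(F^n)'$ is thus the sum of a monotone function and a function of variation at most $C$. For $0\le r\le k$, the weight $((F^n)')^{-r-1}$ therefore has supremum and variation at most $C\gamma^{-n}$ on $I$.

We use $\sup_I|f|\le\operatorname{var}_If+|I|^{-1}\int_I|f|$ and sum over the arcs. With $\mathcal A_0=\mathcal L$, this gives
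$$\operatorname{var}(\mathcal A_r^nf)\le C\gamma^{-n}\operatorname{var}f+C_n\|f\|_1. \tag{A2}$$
For $r\ge1$, the norm of $\mathcal A_r^n$ on measures is at most $C\gamma^{-n}$. Iterating Eq. (A2) with a fixed large $n$ then proves Eq. (5).

By [11], $\mathcal L$ is quasi-compact on $BV$, and its eigenvalues of modulus one are semisimple roots of unity. A non-negative, non-zero fixed point of $\mathcal L^n$ in $BV$ is bounded below on some arc. An iterate of that arc covers the circle, so the fixed point is bounded below everywhere. Applying this to positive and negative parts shows that $\mathcal L^n$ has no non-zero fixed point with zero integral. Hence $\mathcal L$ has a spectral gap and a unique invariant probability density.

Equation (6) gives $\|(\mathcal L_t-\mathcal L_s)f\|_1\le C|t-s|\,\|f\|_{BV}$. By the Keller–Liverani theorem [12], this bound and the uniform inequality (A2) make the gap and its constants locally uniform in $t$, and hence uniform on $U$. Since $\operatorname{var}\rho_t\le C$, we have $\rho_t\ge1/(2q)$ on an arc of length at least $C^{-1}$. The lower bound on $\rho_t$ is thus uniform too.

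Next, $D\mathcal Lg=T_*D(g/F')$ for $g\in BV$. Let $p$ be $1$ or one of the $p_{m,i}$, and let $f\in\mathcal B^{r-1}$ with $1\le r\le k$. Repeated differentiation gives
$$D^{r-1}\mathcal L(pf)=\mathcal L\Big(\frac{p\,D^{r-1}f}{(F')^{r-1}}+\sum_{i\le r-2}\alpha_iD^if\Big). \tag{A3}$$
The $\alpha_i$ are polynomials in $1/F'$, in the derivatives of $p$ up to order $r-1$, and in those of $F$ up to order $r$. The derivative $F^{(r)}$ enters them only through the term $-pF^{(r)}/(F')^r$ of $\alpha_0$.

In particular, for $1\le r<k$, the difference $D^r\mathcal Lf-\mathcal A_rD^rf$ is bounded in $BV$ by $C\|f\|_{\mathcal B^{r-1}}$. Equation (5) and induction on $r$ give exponential decay in $\mathcal B^r$ for functions with zero integral. Then $\mathcal L^n1$ converges in $\mathcal B^{k-1}$, and Eq. (4) follows.

Finally, differentiate Eq. (A3) once more, using $D(gf)=g(\cdot+)Df+f(\cdot-)Dg$. Only two contributions can fail to have a density in $BV$. One is $\mathcal A_r(pD^rf)$. The other occurs when $r=k$, and comes from the jump at the integers of $-F^{(k)}/(F')^{k+1}$, or of $1/F'$ if $k=1$. All integers have the same image $c_1$, so it equals $p(0)\,\omega(f)\,\delta_{c_1}$. Substitution in Eq. (6) proves Eq. (7), since the terms with $i<m$ lie in $BV$.

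## Appendix B. Choice of scales

We first bound $|J|$ from below near $t_0$. If no $c_n(t_0)$ with $n\ge1$ is an integer, then $J$ is continuous at $t_0$. Otherwise, let $m$ be the first such $n$, and group the series (1) into blocks of length $m$:
$$J(t)=\sum_{i\ge0}\frac1{\Lambda_{im+1}}\sum_{n=1}^mV_t(c_{im+n-1})\frac{\Lambda_{im+1}}{\Lambda_{im+n}} .$$
At $t_0$, the inner sums do not involve the value of $F'$ at an integer. Each of them therefore tends to $J_m(t_0)$ as $t\to t_0$. Thus
$$J(t)=J_m(t_0)\sum_{i\ge0}\Lambda_{im+1}(t)^{-1}+o(1),$$
with no error term at $t_0$. The last sum is at least $1$, which gives the lower bound.

After shrinking $U$ and possibly reversing $t$, we may assume that $J\ge C^{-1}$. There is then $j_0$ such that $\dot c_n\asymp\Lambda_n$ for $n\ge j_0$. This comparison of parameter and phase space is standard; see [13].

We work to the right of $t_0$. The left side is the same, with the sign of $b$ reversed. For large $n$, define $r_n$ by $c_n(t_0+r_n)=c_n(t_0)+1$. Then $r_n\le C\gamma^{-n}$. Over $[t_0,t_0+r_n]$, the function $c_{n+1}$ increases by $d+O(r_n)$, so $r_{n+1}<r_n$. Put
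$$A_n=(t_0+r_{n+1},\,t_0+r_n],\qquad B_n=(t_0,\,t_0+r_{n+1}].$$
Since $\dot c_{n+1}\le C\dot c_n$, both $c_n(A_n)$ and $c_n(B_n)$ have length between $C^{-1}$ and $1$.

Let $t_0<t<t'\le t_0+r_n$ and $j\le n$. By (iii), $\sum_{i\le n}|c_i(t')-c_i(t)|\le C$, and also $nr_n\le C$. Equation (A1) therefore gives
$$\log\frac{\Lambda_j(t')}{\Lambda_j(t)}=b(t)\,\#\{(i,s):\ j_0\le i<j,\ t<s\le t',\ c_i(s)\in\mathbb Z\}+O(1). \tag{B1}$$

*Most $A_n$ are cut few times.* Let $m_n$ be the number of pairs $(j,s)$ with $j_0\le j\le n$, $s\in A_n$ and $c_j(s)\in Z$. For a given large $j$, all such $s$ lie in $(t_0,t_0+r_j]$, where $c_j$ increases by exactly $1$. There are thus at most $|Z|$ of them, over all $n\geq j$ together. Hence
$$\sum_{n\le N}m_n\le|Z|N+C,$$
and the set of $n$ with $m_n>L$ has upper density at most $|Z|/L$.

*Many $A_n$ are long.* We claim that $|A_n|\ge C^{-1}r_n$ for a set of $n$ of positive lower density. If $b\le0$, Eq. (B1) gives $\sup_{A_n}\Lambda_n\le C\inf_{B_n}\Lambda_n$. Then $|A_n|\ge C^{-1}|B_n|$ for all large $n$, which proves the claim.

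If $b>0$, the same argument gives $|B_n|\ge C^{-1}|A_n|$. The positive numbers $\log(r_n/r_{n+1})$ are then bounded. Their sum up to $N$ is at least $N\log\gamma-C$, so a positive proportion of them exceed $\frac12\log\gamma$. The claim follows in this case too.

For $L$ large, there are consequently infinitely many $N$ with both $m_N\le L$ and $|A_N|\ge C^{-1}r_N$. On such an $A_N$, Eq. (B1) shows that each $\Lambda_j$, $j\le N$, varies by a bounded factor. In particular $\Lambda_N|A_N|\asymp1$, which gives the first inequality in Eq. (18).

Remove from $A_N$ the at most $L$ parameters counted by $m_N$, and let $I_N$ be the middle third of the longest remaining interval. For $t\in I_N$ and $j_0\le j\le N$, we have $\operatorname{dist}(c_j(t),Z)\ge C^{-1}|A_N|\Lambda_j(t)$. This is the second inequality. The arcs $c_N(I_N)$ have length bounded below, so infinitely many of them contain a common arc $\Gamma$. ∎

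## Appendix C. Observables of zero variance

We recall the classical Livšic argument. Put $u=\rho^{-1}\sum_{n\ge1}\mathcal L^n(\bar\psi\rho)$, which belongs to $BV$ by Eq. (4). The function $\eta=\bar\psi-u\circ T+u$ satisfies $\mathcal L(\eta\rho)=0$. Its iterates are thus orthogonal, and $\sigma^2=\int\eta^2\rho$.

If $\sigma^2=0$, then $\bar\psi=u\circ T-u$ almost everywhere, and hence everywhere for one-sided limits. The jump of $\psi$ at $x$ equals the jump of $u$ at $Tx$ minus its jump at $x$.

Suppose in addition that $\psi$ is continuous. A jump of $u$ would be repeated at all $d^n$ preimages of order $n$, which is impossible in $BV$. So $u$ is continuous. For any inverse branches $g_n$ of $T^n$ on a short closed arc, with $T\circ g_n=g_{n-1}$ and $g_0=\mathrm{id}$, we obtain
$$u(x)-u(y)=\sum_{n\ge1}\big[\psi(g_nx)-\psi(g_ny)\big].$$
By (iii), $u$ is Lipschitz.

When $q=1$, at most one of the $d$ preimages of an arc contains $0$. We can therefore choose all the $g_n$, $n\ge1$, with images in $(0,1)$. If $\psi$ is smooth on $[0,1]$, the series then converges with all its derivatives. If $\psi$ and $F$ are analytic on $[0,1]$, the $g_n$ extend to a common complex neighborhood of the arc, where they contract exponentially. Thus $u$ is smooth, respectively analytic, on the whole circle.
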